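\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\scshape Maxwell's equations with mixed boundary conditions:\\
the sharp regularity threshold for compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

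\subsection{Content}

Let $S\subset\R^3$ be a cavity whose wall consists of an electric conductor
$\Gamma_1$ and a magnetic conductor $\Gamma_2$, which meet along an interface
$\gamma$. Time-harmonic fields in $S$ satisfy
\[
\begin{aligned}
 \rot\vec E+\mathrm{i}k\mu\vec H&=\vec J_1, &\qquad
 \vec n\times\vec E&=0\ \text{ on }\Gamma_1,\\
 \rot\vec H-\mathrm{i}k\eps\vec E&=\vec J_2, &
 \vec n\times\vec H&=0\ \text{ on }\Gamma_2 .
\end{aligned}
\]
We study this problem for $q$-forms in $N$ dimensions, in the notation of Kuhn
\cite{kuhn}. Thus $\rot$ is the exterior derivative and $\dv$ the coderivative.
The spaces $R^{q,\Gamma_1}(S)$ and $D^{q,\Gamma_2}(S)$ consist of the square
integrable forms with square integrable $\rot$, respectively $\dv$, which satisfy
the boundary condition in the weak sense. A hat indicates the strong sense, that
is, the closure of the smooth forms vanishing near the boundary part in question.
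The Maxwell operator is always self-adjoint on
$R^{q,\Gamma_1}(S)\times\hat D^{q+1,\Gamma_2}(S)$. Its Fredholm theory and the
discreteness of its spectrum depend on the compactness of
\begin{equation}\label{emb}
 R^{q,\Gamma_1}(S)\cap\eps^{-1}\hat D^{q,\Gamma_2}(S)\hookrightarrow L_2^q(S).
\end{equation}

We determine how much regularity this requires. Suppose that, in bi-Lipschitz
charts, $\partial S$ is the graph of a function with modulus of continuity
$\omega_1$, and $\gamma$ lies above the graph of a function with modulus
$\omega_2$. We then speak of an $(\omega_1,\omega_2)$-domain. Our main result
(Theorems \ref{main} and \ref{counter}) is that, for $N\ge3$, \emph{the embedding
\eqref{emb} is compact for all $q$ and all $(\omega_1,\omega_2)$-domains if and
only if}
\begin{equation}\label{small}
 \omega_1(t)\,\omega_2(t)=o(t)\qquad(t\to0).
\end{equation}
For a $C^{0,\alpha}$ boundary and a $C^{0,\beta}$ interface this means
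$\alpha+\beta>1$. Condition \eqref{small} also holds if one of the two functions
is Lipschitz and the other is merely continuous. Away from $\gamma$ no condition
on the modulus is needed. In particular, for a single boundary condition the
embedding is compact in \emph{every bounded domain with continuous boundary}, as
in Rellich's theorem.

\medskip
There is a second threshold for the static problem (Theorems \ref{fields} and
\ref{counter}). For $N\ge3$ the ranges $\rot R^{q,\Gamma_1}(S)$ are closed for all
$q$ and all $(\omega_1,\omega_2)$-domains if and only if
\begin{equation}\label{big}
 \omega_1(t)\,\omega_2(t)=O(t)\qquad(t\to0).
\end{equation}
Under \eqref{big} the dimension of the space of Dirichlet--Neumann fields is the
$q$-th Betti number of the pair $(\ol S,\ol\Gamma_1)$.

\medskip
Finally we consider the form in which the main theorem of \cite{kuhn} is stated,
with both conditions in the weak sense:
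\begin{equation}\label{embweak}
 R^{q,\Gamma_1}(S)\cap\eps^{-1}D^{q,\Gamma_2}(S)\hookrightarrow L_2^q(S).
\end{equation}
If one of the two functions is Lipschitz and the other continuous, then weak and
strong conditions agree, and \eqref{embweak} is compact. On the H\"older scale
this is optimal too. For any $\alpha,\beta<1$ there is a domain in which the two
notions differ and \eqref{embweak} is not compact (Theorem \ref{counter2}). For
\eqref{embweak} we do not determine the threshold on finer scales than the
H\"older scale.

\subsection{History}

For a single boundary condition, compactness in nonsmooth domains is due to Weck
\cite{weck}. Weber \cite{weber} treated domains with the restricted cone property,
and Picard \cite{picard} weak Lipschitz domains, which are locally bi-Lipschitz
images of a half space. A recent account is \cite{lsw}. Beyond the Lipschitz
class, Witsch \cite{witsch} admitted cusps of order $p<2$, and Picard, Weck and
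Witsch \cite{pww} admitted domains in $\R^3$ that are locally composed of finitely
many such cusps and cones. For graph domains we remove the restriction on the
order, and indeed every quantitative assumption.

\medskip
Mixed conditions in Lipschitz domains of $\R^3$ were treated by Jochmann
\cite{jochmann} and by Fernandes and Gilardi \cite{fg}. Kuhn
\cite[Satz 3.2]{kuhn} proved the compactness of \eqref{embweak} in all dimensions
for Z-domains, which have a smooth boundary and an interface of iterated conical
type. For the larger class of S-domains, whose interface only has the segment
property, he proved that weak and strong conditions agree. The most general
compactness results known to us are those of Gol'dshtein, I.~Mitrea and M.~Mitrea
\cite{gmm} and of Bauer, Pauly and Schomburg \cite{bps1,bps2}; see also
\cite{ps}. They assume that boundary and interface are both weakly Lipschitz. This
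is the case $\omega_1(t)=\omega_2(t)=t$ of \eqref{small}. Our theorem contains
this case and all S-domains. The Dirichlet--Neumann fields were counted in
\cite[Satz 7.1]{kuhn} for $q=1$ and smooth data, and in \cite{gmm} for all $q$ and
Lipschitz data.

\subsection{Procedure}

Section \ref{prep} provides the approximation properties and our main tool, Lemma
\ref{hom}. This lemma gives an operator $K$ with $E=\rot KE+K\rot E$ which
respects the boundary condition and is small near $\gamma$. We obtain $K$ by
averaging the classical homotopy formula over a family of paths. Such averaging is
a familiar device, see for instance \cite{il}; what is new is the choice of the
paths and their estimate. At scale $s$ they cross the interface along a smoothed
copy of the boundary. They travel a horizontal distance $\omega_2(s)$ on a surface
of slope $\omega_1(s)/s$, and this produces the quotient $\omega_1(s)\omega_2(s)/s$.

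\medskip
In Section \ref{compact} we use $K$ to extend the div--curl lemma of Murat and
Tartar \cite{murat,rrt} from the interior to $\Gamma_1\cup\Gamma_2$ and then to
$\gamma$. Compactness follows. The opposite implication, from compactness to a
global div--curl lemma, is the subject of \cite{pauly}. In Section \ref{dn} the
operator $K$ supplies a local Poincar\'e lemma, and we pass to the global
statement by sheaf theory, as is done for Lipschitz data in \cite{gmm}. Section
\ref{examples} contains the two counterexamples.

\section{Preparation}\label{prep}

\subsection{Notation}

Throughout, $M$ is a smooth oriented Riemannian manifold of dimension $N\ge2$, and
$S\subset M$ is open with compact closure. The sets $\Gamma_1,\Gamma_2$ are
disjoint and relatively open in $\partial S$. They have the same relative boundary
$\gamma$, and $\partial S=\Gamma_1\cup\Gamma_2\cup\gamma$. Each of these three
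sets may be empty.

Forms are complex valued, and forms of rank $q<0$ or $q>N$ are zero. We write
$\rot=d$, and $-\dv$ is its formal adjoint. The symbol $\iota$ denotes contraction
with a vector field, $\|\cdot\|$ the $L_2$ norm, and $\wt E$ the extension of $E$
by zero. An operator $\eps$ in $L_2^q(S)$ is \emph{admissible} if it is bounded,
symmetric and uniformly positive definite. The letter $c$ denotes positive
constants which may change from line to line.

A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write
$f\in C^\omega$ if $|f(\xi)-f(\xi')|\le c\,\omega(|\xi-\xi'|)$ for all $\xi,\xi'$.
A compactly supported continuous function belongs to some $C^\omega$, and a
bounded Lipschitz function belongs to every $C^\omega$.

\subsection{Geometric assumptions}

We write $p=(x,y,z)\in\R\times\R^{N-2}\times\R$, with unit vectors $e_x$ and
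$e_z$. For continuous functions $f:\R^{N-1}\to\R$ and $g:\R^{N-2}\to\R$ put
\[
 u(p):=x-g(y),\qquad v(p):=z-f(x,y),\qquad \Omega:=\{v<0\},
\]
\[
 \Sigma_1:=\{v=0,\ u<0\},\qquad\Sigma_2:=\{v=0,\ u>0\},\qquad
 \sigma:=\{u=v=0\}.
\]

\begin{definition}\label{domain}
Let $\omega_1,\omega_2$ be moduli. We call $(S,\Gamma_1,\Gamma_2)$ an
$(\omega_1,\omega_2)$-domain if every $m\in\partial S$ has a connected open
neighbourhood $V$ and a bi-Lipschitz map $h$ of $V$ onto an open set
$U\subset\R^N$ with the following properties.
\begin{enumerate}
\item[i)] $h(S\cap V)=\Omega\cap U$ for some continuous $f$.
\item[ii)] If $m\in\gamma$, then $f\in C^{\omega_1}$, and
 $h(\Gamma_i\cap V)=\Sigma_i\cap U$ $(i=1,2)$ for some $g\in C^{\omega_2}$.
\end{enumerate}
\end{definition}

For $m\in\Gamma_i$ we always take $V$ so small that
$V\cap\partial S\subset\Gamma_i$. The reflection $x\mapsto-x$ shows that the
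definition is symmetric in $\Gamma_1$ and $\Gamma_2$. The set $\partial S$ has
measure zero.

The weak Lipschitz pairs of \cite{bps2} correspond to $f=g=0$. An open set with
the segment property is locally the region below a continuous graph
\cite[Chapter V.4]{ee}. Hence every S-domain of \cite{kuhn}, and so every
Z-domain, is a $(t,\omega)$-domain for some $\omega$.

\subsection{The spaces $R^{q,\Gamma}$ and $D^{q,\Gamma}$}\label{spaces}

Let $R^q(S):=\{E\in L_2^q(S):\rot E\in L_2^{q+1}(S)\}$, with the graph norm. Let
$C_\infty^{q,\Gamma_1}(\ol S)$ be the set of restrictions to $S$ of smooth
$q$-forms with compact support in $M\setminus\ol\Gamma_1$. We define
\begin{align*}
 \hat R^{q,\Gamma_1}(S)&:=\text{the closure of }C_\infty^{q,\Gamma_1}(\ol S)
   \text{ in }R^q(S),\\
 R^{q,\Gamma_1}(S)&:=\{E\in R^q(S):\ \rot\wt E=\wt{\rot E}
   \text{ as distributions in }M\setminus\ol\Gamma_2\},
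\end{align*}
and likewise with $\Gamma_1,\Gamma_2$ interchanged. Further,
$D^{q,\Gamma_i}:=*R^{N-q,\Gamma_i}$ and
$\hat D^{q,\Gamma_i}:=*\hat R^{N-q,\Gamma_i}$. A lower index $0$ denotes the
kernel of $\rot$ or $\dv$. These are the spaces of \cite{kuhn}. We use the same
definitions for $(\Omega,\Sigma_1,\Sigma_2)$.

We have $\hat R^{q,\Gamma_i}\subset R^{q,\Gamma_i}$. As in \cite{kuhn}, we speak
of a \emph{D-domain} if equality holds for all $q$ and both $i$. By definition and
continuity,
\begin{equation}\label{stokes}
 \int_S\rot W\wedge H=(-1)^q\int_S W\wedge\rot H
 \qquad\big(W\in R^{q-1,\Gamma_1}(S),\ H\in\hat R^{N-q,\Gamma_2}(S)\big).
\end{equation}
The operators $\rot$ on $R^{q-1,\Gamma_1}(S)$ and $-\dv$ on
$\hat D^{q,\Gamma_2}(S)$ are adjoint to each other.

The spaces $R^{q,\Gamma_i}$ and $\hat R^{q,\Gamma_i}$ can be localized in the
charts of Definition \ref{domain}. Indeed, exterior multiplication by a smooth
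compactly supported form acts boundedly on both families. Pull-back by a
bi-Lipschitz map is bounded in $L_2$, commutes with $\rot$ on $R^q$, and preserves
integrals of $N$-forms up to a sign depending only on the chart
\cite{picard,bps2}. It therefore preserves the weak condition. It preserves the
strong condition as well, because by mollification $\hat R^{q,\Gamma_i}(S)$
contains the restriction of every form in $R^q(M)$ with compact support in
$M\setminus\ol\Gamma_i$.

\subsection{Approximation properties}

\begin{lemma}\label{shift}
Let $f$ be continuous, and let $E\in R^q(\Omega)$ have bounded support.
\begin{enumerate}
\item[i)] $E$ is the limit in $R^q(\Omega)$ of smooth forms on $\R^N$ with compact
 supports in any given neighbourhood of $\supp\wt E$.
\item[ii)] If $\wt E\in R^q(\R^N)$, these forms can be chosen with compact support
 in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
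This is the usual translation argument. For i) mollify $\wt E(\cdot-\tau e_z)$,
which belongs to $R^q(\{v<\tau\})$. For ii) mollify $\wt E(\cdot+\tau e_z)$, which
has compact support in $\Omega$. Let first the radius of the mollifier and then
$\tau>0$ tend to zero.
\end{proof}

\begin{theorem}\label{dense}
Let $(S,\Gamma_1,\Gamma_2)$ be an $(\omega_1,\omega_2)$-domain and
$E\in R^{q,\Gamma_i}(S)$. Suppose that each point of $\gamma\cap\supp\wt E$ has a
chart in which $f$ or $g$ is Lipschitz. Then $E\in\hat R^{q,\Gamma_i}(S)$. In
particular, all $(t,\omega)$-domains and all $(\omega,t)$-domains are D-domains.
\end{theorem}

\begin{proof}
By symmetry let $i=1$. We localize. In the interior we mollify, and near points of
$\Gamma_1\cup\Gamma_2$ we use Lemma \ref{shift}. It remains to show that a form
$E\in R^{q,\Sigma_1}(\Omega)$ with bounded support lies in
$\hat R^{q,\Sigma_1}(\Omega)$ if $f$ or $g$ is Lipschitz.

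Let $f$ be Lipschitz. Here we follow \cite[Satz 2.20]{kuhn}. After the
bi-Lipschitz map $p\mapsto(x,y,v)$ we have $f=0$. The forms
$E_\tau:=E(\cdot-\tau e_x)$ tend to $E$ in $R^q(\Omega)$ as $\tau\downarrow0$, and
$\wt E_\tau\in R^q(\{u<\tau\})$. Choose a smooth $\chi$ with $\chi=1$ on
$\{u\le\tau/3\}$ and $\chi=0$ on $\{u\ge2\tau/3\}$. Then $\chi E_\tau$ lies in
$\hat R^{q,\Sigma_1}(\Omega)$ by Lemma \ref{shift} ii), and $(1-\chi)E_\tau$ does
so by Lemma \ref{shift} i).

Let $g$ be Lipschitz. After the map $p\mapsto(u,y,z)$ we have $g=0$, and $f$ is
still continuous. Now $\wt E\in R^q(\{x<0\})$. Extending this form to $\{x>0\}$ by
its pull-back under $x\mapsto-x$, we obtain a compactly supported
$E^+\in R^q(\R^N)$. It vanishes in $\{x<0,\ v>0\}$, and
$E^-:=E-E^+\in R^q(\Omega)$ vanishes for $x<0$. Consider
\[
 E^+(\cdot+\tau e_z-\tau'e_x)\qquad\text{and}\qquad
 \wt{E^-}(\cdot-\tau e_z-\tau'e_x),\qquad 0<\tau'<\tau<1 .
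\]
Choose $\tau'$ so small that $|f(x-\tau',y)-f(x,y)|<\tau/2$ in a fixed ball
containing all the supports. Then both forms belong to $R^q(\Omega)$, and their
supports do not meet $\ol\Sigma_1$. By Lemma \ref{shift} i) they lie in
$\hat R^{q,\Sigma_1}(\Omega)$. As $\tau\to0$ they tend to $E^+$ and $E^-$ in
$R^q(\Omega)$.
\end{proof}

\subsection{Homotopies}

Away from the interface it suffices to integrate vertically. For
$E\in L_2^q(\Omega)$ put
\[
 K_0E(p):=-\int_z^{f(x,y)}(\iota_{e_z}E)(x,y,t)\,dt\qquad(p\in\Omega).
\]

\begin{lemma}\label{vert}
Let $f$ be continuous.
\begin{enumerate}
\item[i)] $\|K_0E\|_{L_2(\{-\delta<v<0\})}\le\delta\|E\|$ for all $\delta>0$.
\item[ii)] If $\wt E\in R^q(\R^N)$ has compact support, then
 $\wt E=\rot\wt{K_0E}+\wt{K_0\rot E}$ in $\R^N$.
\item[iii)] If $E$ vanishes near a point of $\partial\Omega$, so does $K_0E$.
\end{enumerate}
\end{lemma}

\begin{proof}
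Part i) is the Cauchy--Schwarz inequality on vertical lines, and iii) follows from
the continuity of $f$. For smooth $E$ with compact support in $\Omega$, part ii)
follows from Cartan's formula $d\iota_{e_z}+\iota_{e_z}d=\partial_z$. The general
case follows from i) and Lemma \ref{shift} ii).
\end{proof}

Now let $f\in C^{\omega_1}$ and $g\in C^{\omega_2}$. We fix $c_0>0$ such that
$r(t):=t+c_0\omega_1(t)$ and $\ell(t):=t+c_0\omega_2(t)$ satisfy
\begin{equation}\label{mod}
 |v(p)-v(p')|\le r(|p-p'|),\qquad|u(p)-u(p')|\le\ell(|p-p'|),
\end{equation}
and we put
\[
 \kappa(\delta):=\sup_{0<t\le\delta}\frac{r(t)\ell(t)}{t}.
\]
Concavity gives $t\le\omega_i(t)/\omega_i(1)$ for $t\le1$. Hence $\kappa$ is
finite under \eqref{big}, and $\kappa(\delta)\to0$ as $\delta\to0$ under
\eqref{small}. The signed distances
\[
 a(p):=\sgn u(p)\cdot\dist(p,\{u=0\}),\qquad
 b(p):=\sgn v(p)\cdot\dist(p,\{v=0\})
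\]
are Lipschitz with constant $1$. Our local scale is $s:=|a|+|b|$. It vanishes
exactly on $\sigma$.

\begin{lemma}\label{hom}
Assume \eqref{big}. There are linear operators $K$, mapping $L_2^q(\Omega)$ to
$(q-1)$-forms on $\Omega$, with the following properties.
\begin{enumerate}
\item[i)] $\|KE\|_{L_2(\Omega\cap\{s<\delta\})}\le c\,\kappa(\delta)\|E\|$ for all
 $\delta>0$, where $c$ depends only on $N$.
\item[ii)] If $E\in R^{q,\Sigma_1}(\Omega)$, then
 $\chi KE\in R^{q-1,\Sigma_1}(\Omega)$ for all $\chi\in C_c^\infty(\R^N)$, and
 \[ E=\rot KE+K\rot E . \]
\item[iii)] If $E$ vanishes near a point of $\sigma$, so does $KE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the open sets
\[
 A:=\{u<0,\ v>0\},\qquad O:=\{u<0\}\cup\{v<0\}=\Omega\cup\Sigma_1\cup A .
\]
On $O$ we have $s>0$. We abbreviate $r=r(s(p))$ and $\ell=\ell(s(p))$, and we set
$\theta:=(b-a)/s\in[-1,1]$. Then $\theta=1$ on $A$ and $\theta=-1$ on
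$O\cap\{u\ge0\}$. By \eqref{mod},
\begin{equation}\label{size}
 |u|\le\ell,\qquad|v|\le r,\qquad s\le\min\{r,\ell\}.
\end{equation}
The functions $s,\theta,r,\ell$ are locally Lipschitz on $O$. Using the concavity
of $r(\cdot)$ and $\ell(\cdot)$, we find almost everywhere
\begin{equation}\label{grad}
 |\nabla s|\le2,\qquad|\nabla\theta|\le4/s,\qquad
 |\nabla r|\le2r/s,\qquad|\nabla\ell|\le2\ell/s .
\end{equation}
Let $f_w$ be the convolution of $f$ with a standard mollifier of radius $w$. It is
smooth in $(w,x,y)$ for $w>0$. The first derivatives of the kernel, including the
one in $w$, have integral zero and $L_1$ norm at most $c/w$. Therefore
\begin{equation}\label{fw}
 |f_w-f|\le r(w),\qquad|\nabla_{(w,x,y)}f_w|\le c\,r(w)/w .
\end{equation}

\emph{Step 1: the paths.} For $p\in O$ and $\lambda\in[0,1]$ define
\[
\begin{aligned}
 (X_0,Z_0)&:=\big(x,\ z-f_s(x,y)\big),&\quad
 (X_1,Z_1)&:=\big(x,\ (3\theta+\lambda)r\big),\\
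 (X_2,Z_2)&:=\big(x-(2+\lambda)\ell,\ (3\theta+\lambda)r\big),&
 (X_3,Z_3)&:=\big(x-(2+\lambda)\ell,\ 5r\big).
\end{aligned}
\]
For $j=1,2,3$ and $t\in[0,1]$ put
\[
 (X,Z):=(1-t)(X_{j-1},Z_{j-1})+t(X_j,Z_j),\qquad
 \Phi_{j,\lambda}(t,p):=\big(X,\ y,\ f_s(X,y)+Z\big).
\]
Here $s,\theta,r,\ell$ are always evaluated at $p$. The three legs form a path
which starts at $p$. We write $\Phi$ for any point on it. By \eqref{size} and
\eqref{fw} we have $|Z_0|\le2r$, $-3r\le Z_1=Z_2\le4r$, and
\begin{equation}\label{where}
 |v(\Phi)-Z|\le r,\qquad 0\le x-X\le3\ell,\qquad|v(\Phi)-v(p)|\le7r .
\end{equation}
We claim that
\begin{equation}\label{stay}
 \text{every path stays in $O$ and ends in $A$; paths starting in $A$ stay in $A$.}
\end{equation}
On the third leg $u(\Phi)\le u(p)-2\ell<0$, and at its end $v(\Phi)\ge4r$. So this
leg lies in $O$ and ends in $A$. If $u(p)<0$, then $u(\Phi)<0$ on the whole path.
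If $u(p)\ge0$, then $v(p)<0$ and $\theta=-1$, so $v(\Phi)\le-r$ on the second leg.
On the first leg $v(\Phi)$ is affine in $t$, so it is negative there too. Finally
let $p\in A$. Then $\theta=1$, so $v(\Phi)\ge2r$ on the second and third legs, and
$v(\Phi)>0$ on the first. This proves \eqref{stay}.

For $F\in L_2^q(\R^N)$ we define, on $O$,
\[
 KF:=-\sum_{j=1}^3\int_0^1\!\!\int_0^1
 \iota_{\partial_t}\Phi_{j,\lambda}^*F\;dt\,d\lambda .
\]
For $E\in L_2^q(\Omega)$ we let $KE$ be the restriction of $K\wt E$ to $\Omega$.
The next step shows in particular that the integrals converge absolutely for
almost every $p$.

\emph{Step 2: the estimate.} Put $e(x,y,\zeta):=|F|(x,y,f(x,y)+\zeta)$, so that
$\|e\|=\|F\|$. Let $\mathcal M_1$ and $\mathcal M_N$ be the one-dimensional
Hardy--Littlewood maximal operators in the first and the last variable. They are
bounded on $L_2(\R^N)$.

The first leg changes only the last coordinate, and $\iota_{e_z}F$ does not contain
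$dz$. Hence
$\iota_{\partial_t}\Phi_{1,\lambda}^*F=(Z_1-Z_0)\,(\iota_{e_z}F)\circ\Phi_{1,\lambda}$.
Since $|Z_1-Z_0|\le6r$,
\begin{equation}\label{leg1}
 \int_0^1|\iota_{\partial_t}\Phi_{1,\lambda}^*F|\,dt
 \le12\,r\,(\mathcal M_Ne)(x,y,v(p)).
\end{equation}

Let $j\in\{2,3\}$ and $\Phi=\Phi_{j,\lambda}$. We measure forms on $[0,1]\times O$
in the metric for which $s\,dt,dx,dy^1,\dots,dy^{N-2},dz$ are orthonormal. By
\eqref{size} and \eqref{grad}, $|dX|\le c\ell/s$ and $|dZ|\le cr/s$. With
\eqref{fw} we obtain
\[
 \Phi^*dx=dX,\qquad\Phi^*dy^i=dy^i,\qquad
 \Phi^*dz=(\partial_xf_s)(X,y)\,dX+\eta,\qquad|\eta|\le cr/s,
\]
where $\eta$ collects $dZ$ and the derivatives of $f_w$ in $y$ and $w$. Thus
$|\Phi^*dx|$ and $|\Phi^*dz|$ are at most $cr\ell/s^2$. The same bound holds for
their exterior product, because the term containing $dX$ twice drops out:
\[
 |\Phi^*(dx\wedge dz)|=|dX\wedge\eta|\le cr\ell/s^2 .
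\]
Also $1\le r\ell/s^2$. Since $\partial_t$ has length $s$, we conclude for every
rank $q$ that
\begin{equation}\label{minor}
 |\iota_{\partial_t}\Phi^*F|\le c\,\frac{r\ell}{s}\,|F|\circ\Phi .
\end{equation}
For fixed $p$ the map $(t,\lambda)\mapsto(X,Z)$ is injective. The absolute value
of its Jacobian is $(2+\lambda)\ell r$ for $j=2$ and $\ell(5r-Z_2)$ for $j=3$,
hence at least $r\ell$. For fixed $X$ the map $Z\mapsto v(\Phi)$ is a translation.
So \eqref{where} gives
\begin{align*}
 \int_0^1\!\!\int_0^1|F|\circ\Phi\;dt\,d\lambda
 &\le\frac1{r\ell}\int_{|X-x|\le3\ell}\int_{|\zeta-v(p)|\le7r}
   e(X,y,\zeta)\,d\zeta\,dX\\
 &\le84\,(\mathcal M_1\mathcal M_Ne)(x,y,v(p)).
\end{align*}
Together with \eqref{leg1}, \eqref{minor} and $r\le r\ell/s$ this yields
\[
 |KF(p)|\le c\,\kappa(s(p))\,
 (\mathcal M_Ne+\mathcal M_1\mathcal M_Ne)(x,y,v(p)).
\]
The map $p\mapsto(x,y,v(p))$ preserves Lebesgue measure. Hence
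\begin{equation}\label{kbound}
 \|KF\|_{L_2(O\cap\{s<\delta\})}\le c\,\kappa(\delta)\|F\|,
\end{equation}
which proves i). If $p\to p_0\in\sigma$, then by \eqref{where} the paths converge
uniformly to $p_0$. This proves iii).

\emph{Step 3: the homotopy formula.} For $F$ smooth on $\R^N$ we have
\begin{equation}\label{cartan}
 F-\int_0^1\Phi_{3,\lambda}(1,\cdot)^*F\,d\lambda=\rot KF+K\rot F
 \qquad\text{as distributions in }O .
\end{equation}
Indeed, $\Phi_{j,\lambda}$ is a smooth function of $t,\lambda,p$ and of the four
quantities $s,\theta,r,\ell$. If these four are replaced, on a relatively compact
open subset of $O$, by their mollifications, then \eqref{cartan} is the classical
homotopy formula, summed over the legs and integrated over $\lambda$. The
mollifications converge uniformly, and their gradients converge boundedly almost
everywhere. So \eqref{cartan} follows by dominated convergence.

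Let $E\in R^{q,\Sigma_1}(\Omega)$, and let $F_n$ and $G_n$ be the mollifications
of $\wt E$ and $\wt{\rot E}$ with radius $1/n$. Fix an open set
$O'\subset\subset O$. By \eqref{stay}, the paths starting in $\ol{O'}$ fill a
compact subset of $O\subset\R^N\setminus\ol\Sigma_2$, and their end points fill a
compact subset of $A$. For large $n$ we therefore have $\rot F_n=G_n$ along these
paths and $F_n=0$ at their ends. Thus \eqref{cartan} reads $F_n=\rot KF_n+KG_n$ in
$O'$. By \eqref{kbound} we may let $n\to\infty$. By \eqref{stay} again, $K\wt E$
and $K\wt{\rot E}$ vanish in $A$. Hence
\[
 \wt E=\rot\wt{KE}+\wt{K\rot E}
\]
in $O$. This identity is trivial in $\{v>0\}$, and
$O\cup\{v>0\}=\R^N\setminus\ol\Sigma_2$. Together with i) it proves ii).
\end{proof}

\section{The compact embedding}\label{compact}

\begin{theorem}\label{main}
Let $(S,\Gamma_1,\Gamma_2)$ be an $(\omega_1,\omega_2)$-domain with
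$\omega_1(t)\omega_2(t)=o(t)$. Then, for all $q$ and all admissible $\eps$, the
spaces
\[
 R^{q,\Gamma_1}(S)\cap\eps^{-1}\hat D^{q,\Gamma_2}(S)\qquad\text{and}\qquad
 \hat R^{q,\Gamma_1}(S)\cap\eps^{-1}D^{q,\Gamma_2}(S)
\]
are compactly embedded in $L_2^q(S)$.
\end{theorem}

We first prove a div--curl lemma in the charts. It involves neither the metric nor
$\eps$, and each of its three cases is reduced to the preceding ones.

\begin{lemma}\label{divcurl}
Let $E_n\rightharpoonup0$ in $R^q(\Omega)$ and $H_n\rightharpoonup0$ in
$R^{N-q}(\Omega)$, with all supports in a fixed closed ball $B$. Then
$\int_\Omega E_n\wedge H_n\to0$ in each of the following cases.
\begin{enumerate}
\item[i)] The $H_n$ are supported in a fixed compact subset of $\Omega$. Here
 $\Omega$ may be any open set.
\item[ii)] $f$ is continuous, and either all $\wt E_n$ lie in $R^q(\R^N)$ or all
 $\wt H_n$ lie in $R^{N-q}(\R^N)$.
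\item[iii)] $f\in C^{\omega_1}$ and $g\in C^{\omega_2}$ with \eqref{small},
 $E_n\in R^{q,\Sigma_1}(\Omega)$ and $H_n\in\hat R^{N-q,\Sigma_2}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) This is the classical lemma \cite{murat,rrt}; we recall the argument. After a
cut-off, $E_n\rightharpoonup0$ in $R^q(\R^N)$. With $\Lambda:=(1-\Delta)^{-1}$ we
have $E_n=G_n+\rot W_n$, where $G_n:=\Lambda E_n-\dv\Lambda\rot E_n$ and
$W_n:=-\dv\Lambda E_n$. Both sequences tend to zero weakly in $H^1(\R^N)$, hence
strongly in $L_2(B)$. An integration by parts gives the claim.

ii) By symmetry let $\wt E_n\in R^q(\R^N)$, and write $K=K_0$. Fix $\delta>0$.
Choose $\chi\in C_c^\infty(\{|v|<\delta\})$ with $0\le\chi\le1$ and $\chi=1$ near
$B\cap\partial\Omega$. Choose $\chi'\in C_c^\infty(\R^N)$ with $\chi'=1$ near $B$.
By Lemma \ref{vert}, the forms $W_n:=\chi'KE_n$ tend to zero weakly in
$R^{q-1}(\Omega)$, and $\wt W_n\in R^{q-1}(\R^N)$. We insert
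$E_n=\rot W_n+K\rot E_n$, which holds in $B\cap\Omega$, into
$\int E_n\wedge\chi H_n$. Lemma \ref{shift} ii) allows us to integrate by parts,
and we get
\begin{equation}\label{split}
\begin{aligned}
 \int_\Omega E_n\wedge H_n
 ={}&\int_\Omega\chi\,\big(K\rot E_n\wedge H_n+(-1)^qKE_n\wedge\rot H_n\big)\\
 &+(-1)^q\int_\Omega W_n\wedge(d\chi\wedge H_n)
  +\int_\Omega E_n\wedge(1-\chi)H_n .
\end{aligned}
\end{equation}
The forms $d\chi\wedge H_n$ and $(1-\chi)H_n$ tend weakly to zero in
$R^{N-q+1}(\Omega)$ and $R^{N-q}(\Omega)$. Their supports lie in a fixed compact
subset of $\Omega$. So the last two integrals tend to zero by i). By Lemma
\ref{vert} i), the first integral on the right is at most $c\delta$ in modulus,
with $c$ independent of $n$ and $\delta$. Since $\delta$ is arbitrary, the claim
follows.

iii) Now let $K$ be the operator of Lemma \ref{hom}. Choose
$\chi\in C_c^\infty(\{s<\delta\})$ with $0\le\chi\le1$ and $\chi=1$ near
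$B\cap\sigma$. Then $W_n:=\chi'KE_n$ tends weakly to zero in
$R^{q-1,\Sigma_1}(\Omega)$, and \eqref{split} holds by \eqref{stokes}. In the last
two integrals of \eqref{split}, the first factors satisfy the weak condition on
$\Sigma_1$. The second factors satisfy it on $\Sigma_2$, and they are supported in
a fixed compact set disjoint from $\sigma$. A partition of unity therefore reduces
these integrals to the cases i) and ii), and they tend to zero. The first integral
on the right is at most $c\kappa(\delta)$ in modulus, and $\kappa(\delta)\to0$ as
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_n\rightharpoonup0$ in the first space, and put $H_n:=*\ol{\eps E_n}$. Then
$H_n\rightharpoonup0$ in $\hat R^{N-q,\Gamma_2}(S)$. Choose finitely many real
smooth functions $\chi_k$ with $\sum\chi_k^2=1$ on $\ol S$, each compactly
supported in an interior chart or in a chart of Definition \ref{domain}. Then
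\[
 c\|E_n\|^2\le\int_SE_n\wedge H_n=\sum_k\int_S\chi_kE_n\wedge\chi_kH_n .
\]
Each term on the right tends to zero by Section \ref{spaces} and Lemma
\ref{divcurl}. For the second space, interchange $E_n$ with $H_n$ and $\Gamma_1$
with $\Gamma_2$.
\end{proof}

With Theorem \ref{dense} we obtain the following special cases.

\begin{corollary}\label{cor}
The embedding \eqref{embweak} is compact for all $q$ and all admissible $\eps$ if
\begin{enumerate}
\item[i)] $S$ has a continuous boundary and $\gamma=\emptyset$, in particular if
 $\Gamma_1=\partial S$ or $\Gamma_2=\partial S$;
\item[ii)] $(S,\Gamma_1,\Gamma_2)$ is a $(t,\omega)$-domain or an
 $(\omega,t)$-domain for some modulus $\omega$, in particular an S-domain or a weak
 Lipschitz pair.
\end{enumerate}
\end{corollary}

For $N=2$ the function $g$ is a constant, so ii) covers all domains of Definition
\ref{domain}.

\section{The Dirichlet--Neumann fields}\label{dn}

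\begin{theorem}\label{fields}
Let $(S,\Gamma_1,\Gamma_2)$ be an $(\omega_1,\omega_2)$-domain with
$\omega_1(t)\omega_2(t)=O(t)$. Then $\rot R^{q-1,\Gamma_1}(S)$ is closed in
$L_2^q(S)$ for all $q$, and for every admissible $\eps$
\[
 \dim\big(R_0^{q,\Gamma_1}(S)\cap\eps^{-1}\hat D_0^{q,\Gamma_2}(S)\big)
 =\dim H^q(\ol S,\ol\Gamma_1;\C)<\infty .
\]
\end{theorem}

Here $H^q$ is singular cohomology. Compactness is not available under this
hypothesis, so we argue locally. For a relatively open $V\subset\ol S$ let
$\mathcal R^q(V)$ be the space of $q$-forms $E$ on $S\cap V$ such that
$\chi E\in R^{q,\Gamma_1}(S)$ for all $\chi\in C_c^\infty(M)$ with
$\ol S\cap\supp\chi\subset V$. These spaces form a complex of sheaves on $\ol S$
with differential $\rot$. The sheaves are fine, since they admit smooth partitions
of unity, and $\mathcal R^q(\ol S)=R^{q,\Gamma_1}(S)$.

\begin{lemma}\label{local}
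Assume \eqref{big}. Let $E$ be a germ of $\mathcal R^q$ at $m\in\ol S$ with
$\rot E=0$. If $q\ge1$, then $E=\rot W$ for a germ $W$ of $\mathcal R^{q-1}$. If
$q=0$, then $E$ is constant, and $E=0$ if $m\in\ol\Gamma_1$.
\end{lemma}

\begin{proof}
We multiply $E$ by a cut-off function equal to $1$ near $m$ and pass to a chart.
For $m\in\gamma$, Lemma \ref{hom} ii) and iii) give $E=\rot KE$ near $m$; for
$q=0$ this means $E=0$. For $m\in\Gamma_1$ we use Lemma \ref{vert} in the same
way. For $m\in S$ we use the $L_2$ Poincar\'e lemma: on a bounded convex open set,
every closed $L_2$ form of rank $q\ge1$ has an $L_2$ potential \cite{il}.

Let $m\in\Gamma_2$, where there is no boundary condition. Choose a small ball
$B'\subset\R^{N-1}$ and numbers $z_0<z_1<\inf_{B'}f$ such that
$h(m)\in B'\times\R$ and $\rot E=0$ in the connected set
$Q:=\{(x,y)\in B',\ z_0<z<f(x,y)\}$. This settles the case $q=0$. For $q\ge1$
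write $E=\rot W_0$ in $B'\times(z_0,z_1)$ with $W_0\in L_2$. Let $\chi(z)$ be
smooth, equal to $1$ near $z_0$, and equal to $0$ near and above $z_1$. Then
$E':=E-\rot(\chi W_0)$ is closed in $Q$ and vanishes near $z=z_0$. The form
$W_1:=\int_{z_0}^z\iota_{e_z}E'$ lies in $L_2(Q)$. Mollification and Cartan's
formula give $\rot W_1=E'$. Take $W:=\chi W_0+W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
By Lemma \ref{local}, the $\mathcal R^q$ form a fine resolution of the sheaf
$\mathcal C$ obtained by extending the constant sheaf $\C$ on
$\ol S\setminus\ol\Gamma_1$ by zero. The homeomorphisms $p\mapsto(u,y,v)$ show
that $\ol S$ and $\ol\Gamma_1$ are compact topological manifolds with boundary.

We use two standard facts \cite[Chapters II and III]{bredon}. On a compact
Hausdorff space, the cohomology of a sheaf is that of the global sections of any
fine resolution. For a compact pair of locally contractible spaces, the cohomology
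of $\mathcal C$ is the singular cohomology of the pair. Hence
\[
 R_0^{q,\Gamma_1}(S)\big/\rot R^{q-1,\Gamma_1}(S)\cong H^q(\ol S,\ol\Gamma_1;\C).
\]
The right side is finite dimensional, because compact manifolds have finitely
generated cohomology. A bounded operator between Hilbert spaces whose range has
finite codimension has closed range. Finally,
$R_0^{q,\Gamma_1}\cap\eps^{-1}\hat D_0^{q,\Gamma_2}$ is the orthogonal complement
of $\rot R^{q-1,\Gamma_1}$ in $R_0^{q,\Gamma_1}$ for the scalar product weighted
by $\eps$.
\end{proof}

\section{Counterexamples}\label{examples}

Both examples are boxes in $\R^3$ with a deformed lid. Let $f\ge0$ be continuous
with compact support in $(-4,4)^2$. Let $g:\R\to[-1,2]$ be continuous, and
constant outside $(-1,1)$. Put
\begin{equation}\label{box}
\begin{aligned}
 S&:=\{(x,y)\in(-4,4)^2,\ -4<z<f(x,y)\},\\
 G&:=\{(x,y):|y|<2,\ -2<x<g(y)\},\\
 \Gamma_1&:=\{(x,y)\in G,\ z=f(x,y)\},\qquad
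 \Gamma_2:=\partial S\setminus\ol\Gamma_1 .
\end{aligned}
\end{equation}
If $f\in C^{\omega_1}$ and $g\in C^{\omega_2}$, this is an
$(\omega_1,\omega_2)$-domain, with rigid motions as charts.

For $N>3$ we multiply $S,\Gamma_1,\Gamma_2$ by the torus $\T^{N-3}$. Repeated use
of polar coordinates identifies $\R^3\times\T^{N-3}$ with an open subset of $\R^N$.
So the product is again a bounded Euclidean $(\omega_1,\omega_2)$-domain, on which
the Euclidean and the product metric give equivalent $L_2$ norms.

\subsection{The threshold for compactness}

\begin{theorem}\label{counter}
Let $N\ge3$, and let the moduli $\omega_1,\omega_2$ violate \eqref{small}. Then
there is a bounded $(\omega_1,\omega_2)$-domain in $\R^N$ with the following
properties.
\begin{enumerate}
\item[i)] It is a D-domain.
\item[ii)] The embedding \eqref{emb} is not compact for any $1\le q\le N-1$ and
 any admissible $\eps$.
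\item[iii)] If \eqref{big} is violated too, then $\rot R^{q,\Gamma_1}(S)$ is not
 closed for $1\le q\le N-2$.
\end{enumerate}
\end{theorem}

The domain contains infinitely many anisotropically scaled copies of one smooth
cell. The essential property of the cell is that $\rot E_0$ and $H_0$ below have
only a $dx\wedge dz$ component.

Choose $f_0\in C_c^\infty(\R^2)$ with values in $[0,1]$ and $g_0\in C_c^\infty(\R)$
with values in $[0,6]$ such that
\begin{itemize}
\item $g_0=6$ on $[-1,1]\cup[4,5]$, and $g_0=0$ outside $(-2,2)\cup(3,6)$;
\item for $1\le x\le3$: $f_0=1$ if $|y|\le2$, and $f_0=0$ if $|y|\ge3$;
\item for $4\le x\le5$: $f_0=1$ if $1\le y\le4$, and $f_0=0$ if $y\notin(0,5)$.
\end{itemize}
Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,1/3]$ and $\vartheta=1$
on $[2/3,\infty)$. Put
\begin{align*}
 \Psi_1&:=\vartheta(3-|y|)\,\vartheta(8-x)\,\vartheta(z+2),\\
 \Psi&:=\big(1-\vartheta(x-2)\big)\vartheta(z)+\vartheta(x-2)\Psi_1,\\
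 E_0&:=\vartheta(x-1)\,d\Psi,\qquad
 H_0:=\vartheta'(x-4)\vartheta'(z)\,dx\wedge dz .
\end{align*}

\begin{lemma}\label{cell}
Let $\Omega,\Sigma_1,\Sigma_2$ be defined by $f_0$ and $g_0$. The supports of
$E_0$ and $H_0$ meet $\ol\Omega$ in compact sets. The form $E_0$ vanishes near
$\ol\Sigma_1$, the form $H_0$ vanishes near $\ol\Sigma_2$, and
\[
 \rot E_0=\vartheta'(x-1)\vartheta'(z)\,dx\wedge dz,\qquad\rot H_0=0,\qquad
 \int_\Omega E_0\wedge H_0=1 .
\]
\end{lemma}

\begin{proof}
The set $\ol\Omega\cap\{z\ge1/3\}$ is compact, and so is the part of the support
of $\vartheta(x-2)\Psi_1$ in $\ol\Omega$. This gives the first assertion. The
formula for $\rot E_0$ holds because $\Psi=\vartheta(z)$ for $x\le2$.

Consider a point of $\ol\Sigma_1$. If $x\le1$, then $\vartheta(x-1)$ vanishes near
it. Otherwise $g_0(y)\ge x>1$, so $|y|<2$ or $y>3$. Then $\Psi_1=1$, respectively
$\Psi_1=0$, near the point. If $x\ge3$, then $\Psi=\Psi_1$ near the point. If
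$1<x<3$, then $z=1$, respectively $z=0$, so again $\Psi=\Psi_1$ near the point.
Hence $d\Psi=0$ there.

On $\partial\Omega\cap\supp H_0$ we have $4<x<5$ and $0<f_0<1$. So
$y\in(0,1)\cup(4,5)$ and $x<6=g_0(y)$. These points lie in $\Sigma_1$.

For $4<x<5$ and $0<z<1$, the section of $\Omega$ in the $y$ direction contains
$[1,4]$ and is contained in $(0,5)$. There $\Psi=\vartheta(3-y)$, so
$\partial_y\Psi$ has integral $-1$ over the section. Since
$dy\wedge dx\wedge dz=-dx\wedge dy\wedge dz$, the last formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose $w_k\to0$ such that, with $r_k:=\omega_1(w_k)$ and $\ell_k:=\omega_2(w_k)$,
\[
 \kappa_k:=r_k\ell_k/w_k\ge c>0 .
\]
If \eqref{big} fails, we require $\kappa_k\to\infty$. Since
$w_k/\ell_k=r_k/\kappa_k\to0$, we may assume $w_k\le\ell_k$. For $k\ge1$ put
\[
 T_k(x,y,z):=(\ell_kx,\ 4^{-k}+w_ky,\ r_kz),
\]
\[
 f(x,y):=\sum_kr_k\,f_0\Big(\frac x{\ell_k},\frac{y-4^{-k}}{w_k}\Big),\qquad
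 g(y):=\sum_k\ell_k\,g_0\Big(\frac{y-4^{-k}}{w_k}\Big).
\]
Let $Q=(-R,R)^3$, where $R\ge10$ is so large that $\supp f_0\subset(-R,R)^2$.
Replacing $(w_k)$ by a subsequence, we arrange that $T_kQ$ lies in the ball with
centre $(0,4^{-k},0)$ and radius $4^{-k}/10$.

The $k$-th term of $f$ is bounded by $r_k$ and has Lipschitz constant at most
$cr_k/w_k$. Its increments over a distance $t$ are thus at most
$cr_k\min\{1,t/w_k\}\le c\,\omega_1(t)$. The terms are nonnegative with disjoint
supports, so $f$ is their supremum and $f\in C^{\omega_1}$. In the same way
$g\in C^{\omega_2}$. We take the domain \eqref{box}.

\medskip
i) In the shell $Y_k:=\{2<4^k|p|<3\}$ we have $S=\{z<0\}$ and
$\Gamma_1=\{z=0,\ x<0\}$. Write $x=-\varrho\cos\phi$ and $z=-\varrho\sin\phi$.
Then $Y_k\setminus\ol\Gamma_2$ is given by $\varrho>0$, $|\phi|<\pi$, and $S$ by
$\varrho>0$, $0<\phi<\pi$. For $E\in R^{q,\Gamma_1}(S)$ let
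$K_1E:=\int_0^\phi\iota_{\partial_\phi}\wt E$, where the coefficients in the
coordinates $(\varrho,\phi,y)$ are integrated. Mollification in these coordinates
and Cartan's formula give $\wt E=\rot K_1E+K_1\rot E$ in
$Y_k\setminus\ol\Gamma_2$. Rotations are isometries and $|\partial_\phi|=\varrho$,
so $\|K_1E\|_{L_2(Y_k)}\le c4^{-k}\|\wt E\|_{L_2(Y_k)}$. With
$\chi_k:=\vartheta(4^k|p|-2)$ it follows that
\[
 E^k:=\chi_kE+d\chi_k\wedge K_1E\in R^{q,\Gamma_1}(S),\qquad
 \rot E^k=\chi_k\rot E+d\chi_k\wedge K_1\rot E .
\]
Since $|d\chi_k|\le c4^k$, we get $E^k\to E$ in $R^q(S)$. The form $E^k$ vanishes
near the origin, and $f$ is smooth elsewhere. Theorem \ref{dense} gives
$E^k\in\hat R^{q,\Gamma_1}(S)$, hence $E\in\hat R^{q,\Gamma_1}(S)$. For $\Gamma_2$
we measure the angle from $\Gamma_2$. The argument is unchanged in the presence of
a torus factor.

\medskip
ii), iii) First let $N=3$. Define $E_k:=(T_k^{-1})^*E_0$ and
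$H_k:=(T_k^{-1})^*H_0$ in $S\cap T_kQ$, and extend them by zero to $S$. By Lemma
\ref{cell}, $E_k\in C_\infty^{1,\Gamma_1}(\ol S)$,
$H_k\in C_\infty^{2,\Gamma_2}(\ol S)$ and $\rot H_k=0$ in $S$. The scaling divides
the coefficient of $dx\wedge dz$ by $\ell_kr_k$ and multiplies volumes by
$\ell_kw_kr_k$. Therefore
\begin{equation}\label{scal}
 \|\rot E_k\|+\|H_k\|\le c\,\kappa_k^{-1/2},\qquad
 \int_SE_j\wedge H_k=\delta_{jk}.
\end{equation}
We also have
\begin{equation}\label{orth}
 \int_SF\wedge H_k=0\qquad\text{for all }F\in R_0^{1,\Gamma_1}(S).
\end{equation}
Indeed, $\wt F$ is closed in the open set $S':=S\cup(G\times(-4,\infty))$. This
set deforms vertically onto a square, so it is simply connected. Thus
$\wt F=d\varphi$ with $\varphi\in H^1_{\rm loc}(S')$. We may assume $\varphi=0$ on
the connected set $S'\setminus\ol S$. The form $H_k$ is the restriction of a
smooth form with compact support in $S'$. Hence
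$\int_SF\wedge H_k=-\int_S\varphi\rot H_k=0$.

For $N>3$ and $1\le q\le N-2$, let $t_1,\dots,t_{N-3}$ be the torus coordinates.
Replace $E_k$ by $E_k\wedge dt_1\wedge\dots\wedge dt_{q-1}$ and $H_k$ by
$H_k\wedge\tau$, where $\tau$ is a suitable constant multiple of
$dt_q\wedge\dots\wedge dt_{N-3}$. Then \eqref{scal} remains true. So does
\eqref{orth}, for $F\in R_0^{q,\Gamma_1}$, because integrating $F\wedge\tau$ over
the torus gives an element of $R_0^{1,\Gamma_1}$ on the three-dimensional factor.

Let $\mathcal A$ be the operator $\rot$ with domain $R^{q,\Gamma_1}$, where
$L_2^q$ and $L_2^{q+1}$ carry any admissible weights. Let $\Pi$ be the orthogonal
projection onto $N(\mathcal A)^\perp$. From \eqref{scal} and \eqref{orth} we obtain
\begin{equation}\label{sep}
 \|\mathcal A\Pi E_k\|\le c\,\kappa_k^{-1/2},\qquad
 \|\Pi E_k\|\ge c\,\kappa_k^{1/2},\qquad
 \|\Pi E_k-\Pi E_j\|\ge c\,\kappa_k^{1/2}\quad(j\ne k).
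\end{equation}
The range of $\mathcal A$ is closed exactly if $\|E\|\le c\|\mathcal AE\|$ on
$D(\mathcal A)\cap N(\mathcal A)^\perp$. For $\kappa_k\to\infty$ this is excluded
by \eqref{sep}, which proves iii).

For ii) we use the following fact on closed densely defined operators
(\cite{pww}, \cite[Lemma 3.5]{kuhn}). If one of the spaces
\[
 D(\mathcal A)\cap N(\mathcal A)^\perp,\qquad
 D(\mathcal A^*)\cap\ol{R(\mathcal A)},
\]
with its graph norm, is compactly embedded in the underlying Hilbert space, then
so is the other, and the range of $\mathcal A$ is closed. In that case $(\Pi E_k)$
would be bounded in $D(\mathcal A)$ and would have a subsequence converging in
$L_2$, contrary to \eqref{sep}. So neither space is compactly embedded. They are
closed subspaces of the left side of \eqref{emb} for the ranks $q$ and $q+1$,
respectively. This proves ii).
\end{proof}

\subsection{Weak and strong boundary conditions}

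\begin{theorem}\label{counter2}
Let $N\ge3$ and $0<\alpha,\beta<1$. There is a bounded
$(t^\alpha,t^\beta)$-domain in $\R^N$ for which $\hat R^{0,\Gamma_1}(S)$ has
infinite codimension in $R^{0,\Gamma_1}(S)$. In this domain the embedding
\eqref{embweak} is not compact for $q=1$ and $\eps=\mathrm{id}$.
\end{theorem}

\begin{proof}
We place $\Gamma_1$ on top of a tree of thin fins, whose tips form a set of
positive capacity. Choose an integer $n\ge2$ so large that, with $L:=10n$, the
exponent $\alpha_0:=\log n/\log L<1$ is at least $\max\{\alpha,\beta\}$. It
suffices to construct $f$ and $g$ with H\"older exponent $\alpha_0$.

\emph{The tree.} For a word $I=(i_1,\dots,i_j)\in\{1,\dots,2n\}^j$, $j\ge0$, put
\[
 x_I:=\sum_{k=1}^j\lceil i_k/2\rceil n^{-k},\qquad
 y_I:=\sum_{k=1}^j4i_kL^{-k},\qquad J_I:=y_I+L^{-j}(-1,2).
\]
Below, $j$ is always the length of $I$, and $I'$ is $I$ without its last letter.
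Since $8n+2\le L$, we have $J_I\subset y_{I'}+L^{1-j}[0,1]$. Intervals $J_I$ of
the same level $j$ have mutual distance at least $L^{-j}$. Let
\[
 Q_\emptyset:=\{x<0\},\qquad Q_I:=[x_{I'},x_I)\times J_I\quad(j\ge1),\qquad
 B:=\bigcup_IQ_I\subset\R^2 .
\]
The set $B$ is the union of $Q_\emptyset$ and the strips $(-\infty,x_I)\times J_I$,
so it is open. Define $\rho$ on $B$ by $\rho=1$ on $Q_\emptyset$, and on $Q_I$ as
the affine function of $x$ which decreases from $n^{1-j}$ at $x_{I'}$ to $n^{-j}$
at $x_I$. Then $\rho$ is positive and locally Lipschitz on $B$, and
$|\nabla\rho|\le n$.

\emph{The domain.} Let $\psi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and
to $0$ outside $(-1/2,3/2)$. Let $\chi_0\in C_c^\infty((-4,4)^2)$ be nonnegative
and equal to $1$ on $[-3,3]^2$. With $\xi_I:=x_I-n^{-j}/2$ put
\[
 g(y):=-\frac12+\sum_{I\ne\emptyset}(\xi_I-\xi_{I'})\,\psi\big(L^j(y-y_I)\big),
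 \qquad f:=4n^2\chi_0\,\dist(\cdot,\R^2\setminus B)^{\alpha_0}.
\]
We have $0<\xi_I-\xi_{I'}\le2n^{1-j}$. The terms of level $j$ in $g$ therefore add
up to a function bounded by $2n^{1-j}$, with Lipschitz constant at most
$c(L/n)^j$. Hence $g$, like $f$, is H\"older continuous with exponent $\alpha_0$.
Also $-1/2\le g\le2$. We take the domain \eqref{box}, and we claim that
\begin{equation}\label{high}
 G\subset B,\qquad f\ge2\rho\ \text{ on }G .
\end{equation}
Let $(x,y)\in G$, and let $j$ be the first level at which the partial sum of
$g(y)$ exceeds $x$. If $j=0$, then $x<-1/2$ and the claim is clear. Otherwise there
is a word $I$ of length $j$ with $y\in y_I+L^{-j}(-1/2,3/2)$ and
$\xi_{I'}\le x<\xi_I$. The open disc of radius $L^{-j}/2$ about $(x,y)$ then lies
in $(-\infty,x_I)\times J_I\subset B$, so $f(x,y)\ge2n^{2-j}$. Moreover
$(x,y)\in Q_I\cup Q_{I'}$, so $\rho(x,y)\le n^{2-j}$. This proves \eqref{high}.

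\emph{A function satisfying the weak condition.} Since $f=0$ outside $B$, we have
$S\subset\{z<0\}\cup(B\times\R)$. On this open set define a locally Lipschitz
function by $\varphi:=1$ for $z<0$ and $\varphi:=\max\{0,1-z/\rho\}$ for $z\ge0$.
For $j\ge1$,
\[
 \int_{Q_I\times\R}|\nabla\varphi|^2\le(1+n)^2\int_{Q_I}\rho^{-1}\le c\,L^{-j}.
\]
There are $(2n)^j$ words of length $j$, and $\sum_j(2n/L)^j<\infty$. Hence
$\varphi\in H^1(S)$. By \eqref{high}, $\varphi$ vanishes near every point of
$\Gamma_1$. So $\chi\varphi\in R^{0,\Gamma_1}(S)$ for every smooth $\chi$ on
$\R^3$.

\emph{The tips.} For an infinite word $I$ define $x_I$ and $y_I$ by the same
series. Then $g(y_I)=x_I$ and $(x_I,y_I)\notin B$, so $(x_I,y_I,0)\in\gamma$.
These points form a self-affine set of the type studied in \cite{mcmullen}. Let
$\nu$ be the distribution of $(x_I,y_I,0)$ when the letters are independent and
uniform. Suppose $L^{-j-1}\le2t<L^{-j}$. All tips in a ball of radius $t$ have the
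same first $j$ letters. Given these letters, $x_I$ is uniformly distributed on an
interval of length $n^{-j}$. So the ball has measure at most
\[
 (2n)^{-j}\cdot2t\,n^j\le c\,t^{1+\log2/\log L}.
\]
It follows that $\iint|p-p'|^{-1}d\nu(p)\,d\nu(p')<\infty$, and hence
$\nu\in H^{-1}(\R^3)$. By a cut-off and even reflection in $z$,
\[
 \Big|\int\Phi\,d\nu\Big|\le c\,\|\Phi\|_{H^1(S\cap\{z<0\})}
 \qquad\text{for all smooth }\Phi .
\]
Suppose that $\chi\varphi$ is the limit in $H^1(S)$ of functions
$\Phi_k\in C_\infty^{0,\Gamma_1}(\ol S)$. The $\Phi_k$ vanish on $\gamma$, and
$\varphi=1$ for $z<0$. Therefore
\[
 \int|\chi|^2d\nu=\int\ol\chi\,(\chi-\Phi_k)\,d\nu\to0 .
\]
Thus $\chi\varphi\in\hat R^{0,\Gamma_1}(S)$ only if $\chi$ vanishes on the
infinite set $\supp\nu$. So the codimension is infinite. Averaging over the torus
shows that the same holds for $N>3$.

\emph{The embedding.} Choose a sequence $(\varphi_k)$ in $R^{0,\Gamma_1}(S)$ which
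is orthonormal in $H^1(S)$ and orthogonal to $\hat R^{0,\Gamma_1}(S)$. The
orthogonality says that $E_k:=\rot\varphi_k\in R_0^{1,\Gamma_1}(S)$ lies in
$D^{1,\Gamma_2}(S)$, with $\dv E_k=\varphi_k$. Since $S$ has a continuous
boundary, $\varphi_k\to0$ in $L_2(S)$ by Rellich's theorem, which is the case
$q=0$, $\Gamma_2=\partial S$ of Corollary \ref{cor}. So $(E_k)$ is bounded in
$R^{1,\Gamma_1}(S)\cap D^{1,\Gamma_2}(S)$ and tends weakly to zero, while
$\|E_k\|\to1$.
\end{proof}

\section*{Symbols}
\addcontentsline{toc}{section}{Symbols}

\begin{tabular}{ll}
$\rot$, $\dv$, $\iota$, $\wt E$, $\gamma$, $C^\omega$ & Section 2.1\\
$u$, $v$, $\Omega$, $\Sigma_i$, $\sigma$, $(\omega_1,\omega_2)$-domain & Section 2.2\\
$C_\infty^{q,\Gamma}$, $R^{q,\Gamma}$, $\hat R^{q,\Gamma}$, $D^{q,\Gamma}$,
$\hat D^{q,\Gamma}$, D-domain & Section 2.3\\
$K_0$, $K$, $r$, $\ell$, $\kappa$, $s$ & Section 2.5
\end{tabular}

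\end{document}
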